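# A short unconditional proof of the Thomae formulae for fully ramified $Z_n$ curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zemel proved the Thomae formulae for fully ramified $Z_n$ curves assuming a combinatorial transitivity conjecture. We prove them without that assumption, using Riemann's vanishing theorem and one block-diagonal determinant. We also show that the transitivity conjecture is false, and that our argument extends to all abelian covers of the line.

## 1. Statement and background

Let $n\ge2$ and $r\ge 3$, and let $X$ be the compact Riemann surface of
$$w^n=\prod_{i=1}^r(z-\lambda_i)^{\alpha_i}.$$
Here the $\lambda_i\in\mathbb C$ are distinct, each $\alpha_i\in\{1,\dots,n-1\}$ is prime to $n$, and $n\mid\sum\alpha_i$. The genus is $g=(n-1)(r-2)/2$. Let $P_i$ be the point over $\lambda_i$, and $H$ the polar divisor of $z$. Then
$$nP_i\sim H,\qquad \operatorname{div}dz=(n-1)\textstyle\sum_iP_i-2H.$$

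Write $\langle a\rangle\in\{0,\dots,n-1\}$ for the residue of $a$ modulo $n$. For a divisor $\Xi=\sum\xi_iP_i$ with $0\le\xi_i<n$, put
$$\xi_{ik}=\langle\xi_i+k\alpha_i\rangle\quad(k\in\mathbb Z/n),\qquad q_{ij}(\Xi)=\frac1{n^2}\sum_k\xi_{ik}\xi_{jk}.$$
Call $\Xi$ *admissible* if $\sum_i\xi_{ik}$ is independent of $k$. For fixed $i$, the $\xi_{ik}$ run through $0,\dots,n-1$. So an admissible $\Xi$ satisfies
$$\sum_k\xi_{ik}=\frac{n(n-1)}2,\qquad \sum_i\xi_{ik}=\frac{r(n-1)}2=g+n-1. \tag{1}$$

Fix a canonical homology basis, with period matrix $\Pi$, Jacobian $J$ and Riemann theta function $\theta$. Let $\varphi$ be the Abel–Jacobi map and $K$ the vector of Riemann constants, both based at one of the $P_i$. Put $\mathbf e(t)=\exp(2\pi\sqrt{-1}\,t)$. For $e=\Pi\varepsilon+\delta$ with $\varepsilon,\delta\in\mathbb R^g$, the theta function with characteristic $e$ is
$$\theta[e](v)=\mathbf e\big(\tfrac12\varepsilon\cdot\Pi\varepsilon+\varepsilon\cdot(v+\delta)\big)\,\theta(v+e). \tag{2}$$
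Let $e_\Xi\in\mathbb C^g$ be any lift of $\varphi(\Xi)+K$, and let $M=\operatorname{lcm}(2,n^2)$. Note that $M/n$ is even.

**Theorem 1.** *The quotient*
$$\frac{\theta[e_\Xi](0)^{2M}}{\prod_{i<j}(\lambda_i-\lambda_j)^{2Mq_{ij}(\Xi)}}$$
*is nonzero and has the same value for all admissible $\Xi$.*

### Previous results

The case $n=2$ is due to Thomae [T]. Its generalizations follow two main routes.

The *elementary route* of Eisenmann–Farkas [EiF], Ebin–Farkas [EbF] and Farkas–Zemel [FZ] compares neighbouring divisors and then chains the comparisons. It proves Theorem 1 for several families, including all curves with $\alpha_i\equiv\pm1$. Zemel [Z] carried it out for general $\alpha_i$. His main result [Z, Theorem 5.6] is Theorem 1 under the hypothesis [Z, Conjecture 5.3] that certain operators connect all admissible divisors.

The *variational route* was used by Nakayashiki [N] to prove a formula of Bershadsky–Radul [BR], and was extended by Enolski–Grava [EG]. It uses the Szegő kernel, the canonical bidifferential and Rauch's formula. Kopeliovich [K] applied it to the curves above, and Kopeliovich–Zemel [KZ] to all abelian covers. It gives each theta constant up to a factor that does not depend on the $\lambda_i$ but might depend on $\Xi$. That a power of this factor is independent of $\Xi$ is left as a conjecture in [KZ]. For $n=3$, Matsumoto–Terasoma [MT] evaluated the factor by degeneration.

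### What is new

Section 2 proves Theorem 1 by comparing two arbitrary admissible divisors in one step, on a fixed curve. It needs no operators on divisors, no transitivity, no classification of non-special divisors and no deformation. To my knowledge, it is the first unconditional proof in this generality. As in [Z], the common value of the quotient is not computed.

Section 3 translates the statement into Zemel's notation. The last two sections are supplements. Section 4 disproves his conjecture, so Theorem 1 covers strictly more curves than his theorem. Section 5 treats abelian covers.

Writing a theta quotient as a quotient of determinants, and evaluating it at two points, is Weber's method for plane quartics [W]. See [NR, §3.1] for an account, and [F, Proposition 2.16], [SB] and [C] for higher genus. The functions $f_k$ below and the exponents $q_{ij}$ appear, up to normalization, in [N] and [K]. The new point is the choice of the divisor $\Xi+\Xi'+\sum P_i$. There both determinants split into confluent Vandermonde blocks, which cancel in pairs and never have to be evaluated.

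## 2. Proof of Theorem 1

Besides Riemann–Roch and Abel's theorem, we use three classical facts due to Riemann [FK, Chapter VI].

* **(R1)** $\varphi$ sends canonical divisors to $-2K$.
* **(R2)** If $\deg E=g-1$, then $\theta(\varphi(E)+K)=0$ if and only if $h^0(E)>0$.
* **(R3)** If $Z$ is effective of degree $g$ and $h^0(Z)=1$, then $x\mapsto\theta(\varphi(Z)+K-\varphi(x))$ has zero divisor $Z$.

Fix admissible divisors $\Xi,\Xi'$. Put $e=e_\Xi$, $e'=e_{\Xi'}$ and $N=nr$. Primes always refer to $\Xi'$. Consider the two effective divisors of degree $N$
$$D_0=n\sum_iP_i,\qquad D_1=\Xi+\Xi'+\sum_iP_i.$$
We have $n\varphi(P_i)=\varphi(H)=0$, so (R1) applied to $dz$ gives $2K=\sum\varphi(P_i)$. Hence, in $J$,
$$\varphi(D_0)=0,\qquad\varphi(D_1)=e+e',\qquad n(e+e')=n(e-e')=0. \tag{3}$$
Since $n(e-e')=0$, translation by a period multiplies $\theta[e]/\theta[e']$ by an $n$th root of unity. Thus
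$$F(v)=\big(\theta[e](-v)/\theta[e'](-v)\big)^M$$
is a meromorphic function on $J$. We shall compute the quotient and the product of $F(0)$ and $F(e+e')$.

### Step 1. $F$ is a quotient of determinants

For $k\in\mathbb Z/n$ let
$$y_k=w^k\prod_i(z-\lambda_i)^{-\lfloor(\xi_i+k\alpha_i)/n\rfloor}.$$
By admissibility, $y_k$ has no zero or pole over $\infty$, so $\operatorname{div}y_k=\sum_i\xi_{ik}P_i-\Xi$. The $N$ functions $z^ay_k$ with $0\le a<r$ are linearly independent. They lie in
$$L(B)=\{s:\operatorname{div}s+B\ge0\},\qquad B=\Xi+(r-1)H.$$
Since $\deg B=N+g-1>2g-2$, they form a basis of $L(B)$.

Put $f_0=\prod_i(z-\lambda_i)^{\xi_i/n}$ and
$$f_k=f_0y_k=\prod_i(z-\lambda_i)^{\xi_{ik}/n}.$$
Away from $H$, these are locally holomorphic functions on $X$, defined up to a common $n$th root of unity. Let
$$W(x_1,\dots,x_N)=\det\big((z^af_k)(x_b)\big),$$
with rows indexed by $b$ and columns by $(k,a)$. Then $W^n$ is a nonzero meromorphic function on $X^N$, and $W^M$ is symmetric.

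**Lemma 1.** *There is a constant $c\neq0$ such that $F(\varphi(x_1+\dots+x_N))=c\,(W/W')^M$.*

*Proof.* Fix general points $x_2,\dots,x_N$ and put $Y=x_2+\dots+x_N$. These points impose independent conditions on $L(B)$. So $L(B-Y)$ is one-dimensional, spanned by $s(x_1)=\det((z^ay_k)(x_b))$. The divisor $Z=\operatorname{div}s+B-Y$ is therefore effective of degree $g$, with $h^0(Z)=1$ and $\varphi(Z)+K=e-\varphi(Y)$.

By (R3), $\theta[e](-\varphi(x_1+Y))$ has divisor $Z$ as a function of $x_1$. In the same variable, $W^n$ is a constant multiple of $(f_0s)^n$, which has divisor $n(Z+Y)-(N+g-1)H$. The same holds for $\Xi'$.

Hence $F(\varphi(x_1+Y))$ and $(W/W')^M$ both have divisor $M(Z-Z')$, and their quotient is independent of $x_1$. Being symmetric in $x_1,\dots,x_N$, it is constant. ∎

### Step 2. The determinant at the branch points

Let $D=\sum d_iP_i$ be effective of degree $N$. Let $d_i$ of the points $x_b$ tend to $P_i$, where we use the local coordinate $t_i=(z-\lambda_i)^{1/n}$. For each $i$, divide $W$ by the Vandermonde determinant of the coordinates of these $d_i$ points. This replaces the rows by divided differences, which tend to Taylor coefficients.

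The limit is the determinant $T(D)$ whose row $(i,\nu)$, for $0\le\nu<d_i$, lists the coefficients of $t_i^\nu$ in the functions $z^af_k$. The same factors are removed from $W'$, so $W/W'\to T(D)/T'(D)$ whenever $T'(D)\ne0$.

For nonnegative integers $\mu_1,\dots,\mu_r$ with sum $r$, let $V(\mu_1,\dots,\mu_r)$ be the determinant of the map
$$p\longmapsto\big(p\bmod (z-\lambda_i)^{\mu_i}\big)_{i=1}^r$$
on polynomials of degree $<r$, in the bases given by the powers of $z$ and of $z-\lambda_i$. It is nonzero, because a nonzero polynomial of degree $<r$ cannot have $r$ zeros.

**Lemma 2.** *Let $\mu_{ik}$ be the number of integers $s\ge0$ with $\xi_{ik}+ns<d_i$. If $\sum_i\mu_{ik}=r$ for every $k$, then*
$$T(D)^M=\prod_k\Big(V(\mu_{1k},\dots,\mu_{rk})^M\prod_{i\ne j}(\lambda_i-\lambda_j)^{M\mu_{ik}\xi_{jk}/n}\Big)\ne0.$$

*Proof.* Near $P_i$ we have $f_k=t_i^{\xi_{ik}}u_{ik}$, where $u_{ik}$ is a branch of $\prod_{j\ne i}(z-\lambda_j)^{\xi_{jk}/n}$. Both $u_{ik}$ and $z^a$ are power series in $z-\lambda_i=t_i^n$. Hence row $(i,\nu)$ vanishes outside the columns of the unique $k$ with $\xi_{ik}\equiv\nu\pmod n$.

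After reordering the rows, the matrix is therefore block diagonal. Block $k$ is the $r\times r$ matrix of
$$p\longmapsto\big(u_{ik}\,p\bmod(z-\lambda_i)^{\mu_{ik}}\big)_{i=1}^r.$$
Multiplication by $u_{ik}$ modulo $(z-\lambda_i)^{\mu_{ik}}$ is triangular, with determinant $u_{ik}(\lambda_i)^{\mu_{ik}}$. Taking $M$th powers removes all signs and $n$th roots of unity. ∎

### Step 3. The quotient of the two values

**At $D_0$**, every $\mu_{ik}$ equals $1$. By (1) and Lemma 2, $T(D_0)^M=T'(D_0)^M\ne0$.

The nonvanishing of $T(D_0)$ says that $L(B-D_0)=0$. This divisor has degree $g-1$, so (R2) gives $\theta(e)\ne0$. Likewise $\theta(e')\ne0$. As $\theta$ is even, $F$ is finite and nonzero at both $0$ and $e+e'$. Lemma 1 now gives $F(0)=c$.

**At $D_1$**, we pair block $k$ for $\Xi$ with block $-k$ for $\Xi'$. Put $\eta_{ik}=\xi'_{i,-k}$. The inequality defining $\mu_{ik}$ reads
$$ns\le(\xi_i+\xi_i'-\xi_{ik}-\eta_{ik})+\eta_{ik}.$$
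The bracket is a multiple of $n$ and is at least $-n$, while $0\le\eta_{ik}<n$. Therefore
$$\mu_{ik}=1+\frac{\xi_i+\xi_i'-\xi_{ik}-\eta_{ik}}n. \tag{4}$$
By (1), $\sum_i\mu_{ik}=r$, so Lemma 2 applies.

Formula (4) is unchanged when $(\Xi,k)$ and $(\Xi',-k)$ are interchanged. Thus $\mu_{ik}=\mu'_{i,-k}$, and **all the factors $V$ cancel** in $(T(D_1)/T'(D_1))^M$. Lemma 1 and (3) give
$$\frac{F(e+e')}{F(0)}=\prod_{i\ne j}(\lambda_i-\lambda_j)^{E_{ij}},\qquad E_{ij}=\frac Mn\sum_k\mu_{ik}(\xi_{jk}-\eta_{jk}).$$
Each $E_{ij}$ is even, so the factors $(i,j)$ and $(j,i)$ combine without a sign. By (1), $\sum_k(\xi_{jk}-\eta_{jk})=0$, so the terms of (4) that do not depend on $k$ drop out:
$$E_{ij}=-\frac M{n^2}\sum_k(\xi_{ik}+\eta_{ik})(\xi_{jk}-\eta_{jk}).$$
The mixed terms cancel in $E_{ij}+E_{ji}$, and we obtain
$$\frac{F(0)}{F(e+e')}=\prod_{i<j}(\lambda_i-\lambda_j)^{2M(q_{ij}(\Xi)-q_{ij}(\Xi'))}. \tag{5}$$

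### Step 4. The product of the two values

Write $e=\Pi\varepsilon+\delta$ and $e'=\Pi\varepsilon'+\delta'$. By (2) and the evenness of $\theta$,
$$\theta[e](0)\,\theta[e](-e-e')=\mathbf e\big(\varepsilon\cdot(\delta-\delta')-\varepsilon\cdot\Pi\varepsilon'\big)\,\theta(e)\theta(e').$$
Divide by the same identity with $e$ and $e'$ interchanged. The result is $\mathbf e((\varepsilon+\varepsilon')\cdot(\delta-\delta'))$, which is an $n^2$th root of unity by (3). Hence $F(0)F(e+e')=1$.

The left side of (5) therefore equals $F(0)^2=(\theta[e](0)/\theta[e'](0))^{2M}$. This proves Theorem 1. ∎

**Remark (a branch point at infinity).** Theorem 1 also holds when $\lambda_r=\infty$, with the factors containing $\lambda_r$ omitted. Apply it in the coordinate $1/(z-z_0)$, where $z_0$ is not a branch value. Up to sign, this multiplies each difference $\lambda_i-\lambda_j$ (read as $1$ if $j=r$) by $\rho_i\rho_j$, where $\rho_i=1/(\lambda_i-z_0)$ for $i<r$ and $\rho_r=1$. The total exponent of $\rho_i$ is $2M\sum_{j\ne i}q_{ij}$. It is independent of $\Xi$, because (1) gives $n^2\sum_{j\ne i}q_{ij}=\sum_{s=0}^{n-1}s(g+n-1-s)$.

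## 3. Zemel's formulation

We check that Theorem 1 gives exactly the conclusion of [Z, Theorem 5.6]. Only definitions are taken from [Z].

Zemel records $\Xi$ by the numbers $l_i=n-1-\xi_i$. His "cardinality conditions" are
$$\#\{i:l_i<\langle k\alpha_i\rangle\}=\frac1n\sum_i\langle k\alpha_i\rangle\qquad(1\le k<n).$$
Now $\xi_{ik}-\xi_i$ equals $\langle k\alpha_i\rangle-n$ if $l_i<\langle k\alpha_i\rangle$, and equals $\langle k\alpha_i\rangle$ otherwise. So these conditions say precisely that $\Xi$ is admissible.

His numerator is $\theta[e_\Xi](0)^{2M}$. His denominator $h_\Xi$ has one factor
$$(\lambda_i-\lambda_j)^{(M/n)\,(c(\alpha_i,\alpha_j)-\psi(l))}$$
for each pair of distinct branch points. Here $c$ is a fixed symmetric integer-valued function, $d\equiv\alpha_j/\alpha_i\pmod n$, and $l=\langle l_j-dl_i\rangle$. The function $\psi$, which he denotes $f_{\alpha_i,\alpha_j}$, is determined by
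$$\psi(0)=0,\qquad\psi(\langle l+d\rangle)=\psi(l)+n-1-2l\qquad(0\le l<n).$$

**Corollary.** *On every fully ramified $Z_n$ curve of positive genus, $\theta[e_\Xi](0)^{2M}/h_\Xi$ is independent of the admissible divisor $\Xi$.*

*Proof.* Put $S(l)=\sum_{s=0}^{n-1}s\langle l+ds\rangle$. Shifting the summation index gives
$$S(\langle l+d\rangle)=S(l)+nl-\tfrac12n(n-1).$$
Hence $\psi(l)=\frac2n(S(0)-S(l))$. For $l=\langle l_j-dl_i\rangle$, substitute $s=\langle l_i-k\alpha_i\rangle=n-1-\xi_{ik}$. By (1),
$$S(l)=\sum_k(n-1-\xi_{ik})(n-1-\xi_{jk})=n^2q_{ij}(\Xi).$$
So the exponent of $\lambda_i-\lambda_j$ in $h_\Xi$ is
$$2Mq_{ij}(\Xi)+\frac Mn\,c(\alpha_i,\alpha_j)-\frac{2M}{n^2}\sum_k\langle k\alpha_i\rangle\langle k\alpha_j\rangle.$$
The last two terms are even, symmetric in $i,j$, and independent of $\Xi$. Thus $h_\Xi$ is a fixed multiple of the denominator in Theorem 1. ∎

## 4. The transitivity conjecture is false

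Conjecture 5.3 of [Z] asserts that the following operations connect any two admissible divisors:

* the shift $\xi_i\mapsto\langle\xi_i+\alpha_i\rangle$ and the negation $\xi_i\mapsto n-1-\xi_i$, which generate a dihedral group;
* moves $\widehat T_{P_i,P_j}$, with inverses $\widehat T_{P_j,P_i}$, which are allowed only when $l_j\equiv(l_i+1)\alpha_j/\alpha_i\pmod n$. This condition is invariant under the shift.

**Proposition.** *The conjecture fails for $n=7$ and $(\alpha_i)=(1,2,4,1,2,4)$.*

*Proof.* Modulo $7$, the triples $(3,3,3)+k(1,2,4)$ are $(3,3,3)$ and the cyclic permutations of $(4,5,0)$ and $(6,2,1)$. Each has sum $9$. So $\Xi=(3,3,3,3,3,3)$ and $\Xi'=(3,3,3,4,5,0)$ are admissible.

Negation fixes $\Xi$, so its dihedral orbit consists of its seven shifts. These all have $\xi_1=\xi_4$, so none is $\Xi'$. A move at $\Xi$, or at any of its shifts, requires $3\equiv4\alpha_j/\alpha_i$, that is, $\alpha_j\equiv-\alpha_i\pmod7$. This never happens for $\alpha_i,\alpha_j\in\{1,2,4\}$. ∎

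## 5. Abelian covers

Now let $z:X\to\mathbb P^1$ be any Galois cover of genus $g\ge1$, unbranched over $\infty$, whose group $A$ is abelian of order $n$ and exponent $m$. Over each branch value $\lambda_i$, let $P_i$ be the reduced fibre and $A_i$ the inertia group, of order $n_i$.

For each character $\chi\in\widehat A$, choose a meromorphic function $w_\chi\ne0$ with $w_\chi\circ\sigma=\chi(\sigma)w_\chi$ for all $\sigma\in A$. Let $\alpha_{i\chi}\in\mathbb Z/n_i$ be the class of its order along $P_i$. Then $\chi\mapsto\alpha_{i\chi}$ is a surjective homomorphism with kernel $\widehat{A/A_i}$.

For $\Xi=\sum\xi_iP_i$ with $0\le\xi_i<n_i$, let $\xi_{i\chi}\in\{0,\dots,n_i-1\}$ be the residue of $\xi_i+\alpha_{i\chi}$. Call $\Xi$ admissible if $\sum_i\xi_{i\chi}/n_i$ is independent of $\chi$. The corresponding divisors $\Xi-H$ are those considered in [KZ, §1]. Let $e_\Xi$ lift $\varphi(\Xi-H)+K$.

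**Theorem 2.** *Theorem 1 holds for these covers, with*
$$M=\operatorname{lcm}(2,m^2),\qquad q_{ij}(\Xi)=\sum_\chi\frac{\xi_{i\chi}\xi_{j\chi}}{n_in_j}.$$

*Proof.* Choose $v_0\in J$ with $nv_0=\varphi(H)$. Replace $\varphi(E)$ by $\varphi(E)-(\deg E)v_0$, and $K$ by $K+(g-1)v_0$. This preserves (R1)–(R3) and $e_\Xi$. It gives $\varphi(H)=0$ and $m\varphi(P_i)=0$. Since $\operatorname{div}dz=\sum(n_i-1)P_i-2H$, we again have $2K=\sum\varphi(P_i)$. The analogue of (1) is
$$\sum_\chi\xi_{i\chi}=\frac{n(n_i-1)}2,\qquad\sum_i\frac{\xi_{i\chi}}{n_i}=\sum_i\frac{n_i-1}{2n_i}=\frac{g+n-1}n.$$
The divisors $D_0=\sum n_iP_i$ and $D_1=\Xi+\Xi'+\sum P_i$ have degree $N=nr$, and (3) holds with $m$ in place of $n$.

Let $y_\chi$ be the product of $w_\chi$ with the rational function of $z$ that makes it a branch of $\prod_i(z-\lambda_i)^{(\xi_{i\chi}-\xi_i)/n_i}$. Put $f_0=\prod_i(z-\lambda_i)^{\xi_i/n_i}$ and $f_\chi=f_0y_\chi$. Step 1 then applies with $W^m$ in place of $W^n$. Its divisor in $x_1$ is $m(Z+Y)$ minus a multiple of $H$ that does not depend on $\Xi$.

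Step 2 needs one addition, because $P_i$ may contain several points. At one of them, choose the coordinate $t_i=(z-\lambda_i)^{1/n_i}$ and a branch of $f_0$. Transport both to the other points by representatives $\sigma$ of $A/A_i$. Let $R_{i\nu\chi}$ be the row of $\nu$th Taylor coefficients at the chosen point, with the entries outside the columns of $\chi$ set to zero.

The Taylor row at the point indexed by $\sigma$ is then $\sum_\chi\chi(\sigma)R_{i\nu\chi}$. The sum runs over the $\chi$ with $\xi_{i\chi}\equiv\nu\pmod{n_i}$, which form a coset of $\widehat{A/A_i}$. So the square matrix $(\chi(\sigma))$ is the character table of $A/A_i$, with its rows multiplied by $m$th roots of unity. Let $\tau_i\neq0$ be the determinant of that table.

The matrix with rows $R_{i\nu\chi}$ is block diagonal exactly as in Lemma 2. So that lemma holds with $\mu_{i\chi}=\#\{s\ge0:\xi_{i\chi}+n_is<d_i\}$, with exponents $M\mu_{i\chi}\xi_{j\chi}/n_j$, and with an extra factor $\prod_i\tau_i^{Md_i}$. This factor cancels in $(T/T')^M$.

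In Step 3, pair $\chi$ with $\chi^{-1}$. Formula (4) holds with denominator $n_i$, and each $M/n_j$ is even, so the same computation gives (5). In Step 4, the root of unity has order dividing $m^2$. ∎

This also proves the conjecture stated in the introduction of [KZ], that a power of their Thomae constant is independent of the characteristic. Their Theorem 6.6 gives
$$\theta[e](0)^{4m}=\kappa_e\,(\det C)^{2m}\prod_{i<j}(\lambda_i-\lambda_j)^{a_{ij}(e)}\qquad(e=e_\Xi).$$
Here $C$ is a period matrix independent of $e$. The constant $\kappa_e$ and the explicit exponents $a_{ij}(e)$ do not change when the $\lambda_i$ are perturbed.

By Theorem 2, $(\kappa_e/\kappa_{e'})^{M/(2m)}$ is a product of fixed powers of the differences $\lambda_i-\lambda_j$. It is constant under perturbation, so all these exponents vanish. Hence each of the finitely many ratios $\kappa_e/\kappa_{e'}$ is a root of unity.
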